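\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}

\title{Special Hyperbolic Elements and a Matrix Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Winsor proved that the fixed points of special hyperbolic elements of the Hecke triangle group $G_{18}$ fall into infinitely many orbits. We give a short proof that can be checked by hand. One identity between $2 \times 2$ matrices produces a sequence of special hyperbolic elements together with their fixed points. These fixed points converge, and discreteness then forces them to meet infinitely many orbits.
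\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $q \geq 3$ and put $\lambda_q = 2\cos(\pi/q)$. The matrices
\[
S = \begin{pmatrix} 0 & -1 \\ 1 & 0 \end{pmatrix}, \quad
T_q = \begin{pmatrix} 1 & \lambda_q \\ 0 & 1 \end{pmatrix}
\]
generate a discrete subgroup of $\SL(2,\R)$ \cite{Hec}, the {\em Hecke triangle group} $G_q$. Its {\em invariant trace field} is $K_q = \Q(\lambda_q^2)$, and its action on $\P^1(\R)$ by M\"obius transformations preserves $\lambda_q K_q \cup \{\infty\}$. A hyperbolic element of $G_q$ is called {\em special} when both of its eigenvalues belong to $K_q$.

The study of the orbits of $G_q$ in $\lambda_q K_q \cup \{\infty\}$ goes back to Rosen \cite{Ros}. If $K_q$ has degree at most $2$, the only orbit is the set of cusps \cite{Leu}. In higher degree, fixed points of special hyperbolic elements can contribute further orbits, and examples were found in \cite{HMTY}, \cite{AS}, \cite{Bou}. The first case with infinitely many orbits was discovered by Winsor \cite[Theorem 1.1]{Win}.

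\begin{thm}[Winsor] \label{thm:main}
The set $\lambda_{18}\Q(\lambda_{18}^2)$ contains infinitely many $G_{18}$-orbits of fixed points of special hyperbolic elements of $G_{18}$.
\end{thm}

The theorem has a counterpart for translation surfaces, which applies to the unfolding of the regular $18$-gon \cite[Theorem 1.2]{Win}. An affine automorphism with hyperbolic derivative is a pseudo-Anosov map, and it is {\em special} when the eigenvalues of the derivative belong to the invariant trace field of the Veech group.

\begin{thm}[Winsor] \label{thm:surface}
If the Veech group $V$ of a translation surface is commensurable to $G_{18}$, then the directions preserved by special affine pseudo-Anosov maps fall into infinitely many $V$-orbits.
\end{thm}

The purpose of this note is to give a simpler proof. The argument in \cite{Win}, which is the only earlier one we know, has two parts. Certain words in $S$ and $T_{18}$ are shown to be special by means of a third-order recurrence for their traces, with initial values verified by computer. Their orbits are then distinguished by a conjugacy criterion, which is derived from normal forms in the free product $\Z/2 * \Z/18$.

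We replace the first part by one matrix multiplication. Write $\lambda = \lambda_{18}$, $T = T_{18}$, and
\[
P = \begin{pmatrix} 2\lambda^2 + 1 & 2\lambda \\ 2\lambda^3 & 2\lambda^2 - 1 \end{pmatrix}, \quad
J = \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix}.
\]
The eigenvalues of $P$ lie in $K_{18}$. We will see that for $n \geq 1$ the product
\begin{equation} \label{eq:Mn}
M_n = T^2 P^n J P^n J T^2
\end{equation}
belongs to $G_{18}$ and is conjugate to $P^{2n}$ by a {\em diagonal} matrix. So $M_n$ is special, and its fixed points are those of $P$ multiplied by a scalar. The scalars are distinct and have a nonzero limit, and this lets us replace the second part by an appeal to discreteness. The discreteness of $G_{18}$ is the only result that the proof of Theorem \ref{thm:main} takes from the literature.

The elements $M_n$ were found by studying Winsor's examples. For odd $n$ they agree, up to symmetry, with the second of his thirteen families, as we explain in Section \ref{sec:words}. We do not treat the other twelve, which the theorem does not require. Products with two long repeated blocks were used earlier by Wilson \cite{Wil}, McMullen \cite{McM} and Mercat \cite{Mer} to construct bounded continued fractions in a fixed real quadratic field. Lemma \ref{lem:orbits} is a version of the standard fact that the lifts of a closed geodesic form a locally finite family. Our contribution is the identity in Lemma \ref{lem:identity} and the proof it leads to.

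\section{A sequence of special hyperbolic elements of $G_{18}$} \label{sec:proof}

We begin with a lemma on discrete groups, then prove the matrix identity, and finally combine the two. \\

\paragraph{\bf Fixed points and orbits.} Recall that if a sequence in a discrete subgroup of $\SL(2,\R)$ converges in $\SL(2,\R)$, then it is eventually constant.

\begin{lem} \label{lem:orbits}
Let $\Gamma \subset \SL(2,\R)$ be a discrete group, and for $n \geq 1$ let $A_n \in \Gamma$ be hyperbolic with fixed points $x_n, y_n \in \R$. Suppose that the $x_n$ are pairwise distinct, and that the sequences $x_n$ and $y_n$ converge to different real numbers. Then each $\Gamma$-orbit contains only finitely many of the $x_n$.
\end{lem}

\begin{proof}
First, any $N \in \Gamma$ that fixes $x_n$ also fixes $y_n$ (compare \cite[Theorem 5.1.2]{Bea}). Indeed, in the basis $(x_n,1), (y_n,1)$, the matrix $N$ is upper triangular, and one of $A_n^{\pm 1}$ is $A = \diag(s,s^{-1})$ with $|s| > 1$. Passing from $N$ to $A^{-k} N A^k$ multiplies the upper right entry by $s^{-2k}$ and changes nothing else, so by discreteness that entry is zero.

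Now suppose that for some $m$ and infinitely many $n$ we have $x_n = g_n \cdot x_m$ with $g_n \in \Gamma$. Then $(x_n,1)$ is an eigenvector of $N_n = g_n A_m g_n^{-1} \in \Gamma$, with an eigenvalue $t \neq \pm 1$ that does not depend on $n$. As $N_n$ also fixes $y_n$,
\[
N_n = \begin{pmatrix} x_n & y_n \\ 1 & 1 \end{pmatrix}
\begin{pmatrix} t & 0 \\ 0 & t^{-1} \end{pmatrix}
\begin{pmatrix} x_n & y_n \\ 1 & 1 \end{pmatrix}^{-1}.
\]
These matrices converge, since $\lim x_n \neq \lim y_n$. They are pairwise distinct, since their $t$-eigenlines are. This contradicts discreteness.
\end{proof}

\paragraph{\bf A matrix identity.} From now on $G = G_{18}$ and $K = \Q(\lambda^2)$. Put
\[
E = \begin{pmatrix} 1 & 2\lambda \\ 2\lambda^3 & -1 \end{pmatrix}, \quad
\delta = \sqrt{1 + 4\lambda^4},
\]
so that $P = 2\lambda^2 I + E$ and $E^2 = \delta^2 I$.

\begin{lem} \label{lem:identity}
Let $a,b$ be nonzero real numbers, and let $Q = aI + bE$ and $D = \diag(a,b)$. Then
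\[
T^2 Q J Q J T^2 = D Q^2 D^{-1}.
\]
\end{lem}

\begin{proof}
Write $c = a^2 + \delta^2 b^2$. Using $\delta^2 = 1 + 4\lambda^4$, we compute
\[
(T^2 Q)(J Q J T^2) =
\begin{pmatrix} a + \delta^2 b & 2\lambda a \\ 2\lambda^3 b & a - b \end{pmatrix}
\begin{pmatrix} a + b & 2\lambda a \\ -2\lambda^3 b & a - \delta^2 b \end{pmatrix}
= \begin{pmatrix} c + 2ab & 4\lambda a^2 \\ 4\lambda^3 b^2 & c - 2ab \end{pmatrix}.
\]
This is the matrix $Q^2 = cI + 2abE$ with its upper right entry multiplied by $a/b$ and its lower left entry multiplied by $b/a$, which is $D Q^2 D^{-1}$.
\end{proof}

\paragraph{\bf Infinitely many orbits.} Lemma \ref{lem:identity} is valid for any value of $\lambda$. What is particular to $q = 18$ is that $\delta \in K$. The triple angle formula gives $\lambda^3 - 3\lambda = 2\cos(\pi/6) = \sqrt{3}$, so
\[
(1 + 2\sqrt{3}\,\lambda)^2 = 1 + 4\lambda(\sqrt{3} + 3\lambda) = 1 + 4\lambda^4 .
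\]
Therefore
\[
\delta = 1 + 2\sqrt{3}\,\lambda = 2\lambda^4 - 6\lambda^2 + 1 \in K .
\]
The matrix $E$ has eigenvalues $\pm\delta$ and eigenvectors $(\xi_\pm, 1)$, where
\[
\xi_\pm = \frac{1 \pm \delta}{2\lambda^3} \in \lambda K .
\]
The corresponding eigenvalues of $P$ are $u = 2\lambda^2 + \delta > 1$ and $2\lambda^2 - \delta = -u^{-1}$, and they lie in $K$.

\begin{thm} \label{thm:family}
For every $n \geq 1$, the matrix $M_n$ in (\ref{eq:Mn}) is a special hyperbolic element of $G$ with eigenvalues $u^{\pm 2n}$. Its fixed points lie in $\lambda K$ and are equal to $r_n \xi_+$ and $r_n \xi_-$, where
\begin{equation} \label{eq:rn}
r_n = \delta \, \frac{1 + (-u^{-2})^n}{1 - (-u^{-2})^n} .
\end{equation}
Each $G$-orbit contains only finitely many of the points $r_n \xi_+$, and these points are pairwise distinct. In particular, Theorem \ref{thm:main} holds.
\end{thm}

\begin{proof}
The involution $J$ normalizes $G$, since $JSJ = S^{-1}$ and $JTJ = T^{-1}$. Moreover $G$ contains
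\begin{equation} \label{eq:L}
L = S T^{-1} S^{-1} = \begin{pmatrix} 1 & 0 \\ \lambda & 1 \end{pmatrix}
\quad \text{and} \quad
L T^{-2} L^{-1} = \begin{pmatrix} 1 + 2\lambda^2 & -2\lambda \\ 2\lambda^3 & 1 - 2\lambda^2 \end{pmatrix} = PJ .
\end{equation}
Thus $M_n$ is a product of elements of $G$ and an even number of copies of $J$, so $M_n \in G$.

Expanding $(2\lambda^2 I + E)^n$ gives $P^n = a_n I + b_n E$ with $a_n, b_n \in K$ positive. By Lemma \ref{lem:identity},
\[
M_n = D_n P^{2n} D_n^{-1}, \quad D_n = \diag(a_n,b_n).
\]
Hence $M_n$ has eigenvalues $u^{\pm 2n} \in K$, so it is hyperbolic and special. Its fixed points are $r_n \xi_\pm \in \lambda K$, where $r_n = a_n/b_n$.

The eigenvalues of $P^n$ are $a_n + b_n\delta = u^n$ and $a_n - b_n\delta = (-u^{-1})^n$, which gives (\ref{eq:rn}). Since $u > 1$, the numbers $r_n$ are pairwise distinct and converge to $\delta$. As $\xi_+ \neq 0$ and $\delta\xi_+ \neq \delta\xi_-$, Lemma \ref{lem:orbits} applies with $x_n = r_n\xi_+$ and $y_n = r_n\xi_-$, and completes the proof.
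\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
After a linear change of coordinates on the surface, $V \cap G$ has finite index in both $V$ and $G$. Then $V$ is discrete, and its invariant trace field is $K$, because that field is a commensurability invariant. Each $M_n$ has a positive power in $V$. This power is the derivative of a special affine pseudo-Anosov map preserving the directions of the vectors $(r_n\xi_\pm, 1)$. Now apply Lemma \ref{lem:orbits} to these powers, with $\Gamma = V$.
\end{proof}

\section{Expansions in the generators} \label{sec:words}

This section is not needed for the proofs. It records how the elements $M_n$ are related to the examples in \cite{Win}. The number $u = 2\lambda^4 - 4\lambda^2 + 1$ is the unit denoted there by $u_{18}$.

Conjugation by $J$ inverts both $T$ and $L$. So (\ref{eq:L}) gives $P^2 = L T^{-2} L^{-2} T^2 L$, and for $k \geq 0$,
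\[
P^{2k+1} J = L \, (T^{-2} L^{-2} T^2 L^2)^k \, T^{-2} L^{-1} = L T^{-2} \, (L^{-2} T^2 L^2 T^{-2})^k \, L^{-1} .
\]
Multiplying these two expressions, we find
\[
M_{2k+1} = T^2 L \, (T^{-2} L^{-2} T^2 L^2)^k \, T^{-4} \, (L^{-2} T^2 L^2 T^{-2})^k \, L^{-1} T^2 .
\]
Conjugation by $J$, followed by a cyclic permutation, turns this word into
\[
(L^2 T^{-2} L^{-2} T^2)^k \, L T^{-4} L^{-1} \, (T^2 L^2 T^{-2} L^{-2})^k \, T^4 .
\]
Winsor writes $M(n_1,\dots,n_\ell)$ for $S T^{n_\ell} \cdots S T^{n_1}$. Since $L^i T^j = -S T^{-i} S T^j$, the last word is
\[
M\big(4, (2,-2,-2,2)^k, 1, -4, -1, (2,2,-2,-2)^k\big),
\]
where an exponent $k$ indicates a block repeated $k$ times. This is the second family in \cite[Theorem 2.5]{Win}. Thus Lemma \ref{lem:identity} explains why the eigenvalues in that family are powers of a single unit: its members are conjugate over $\R$ to powers of the single matrix $P$.

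\end{document}
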